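\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\proofstart}{\smallskip\noindent Proof:\ }
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cr}{\mathrm{Cr}}

\begin{document}

\title{The cascade flow category of a Morse-Bott function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R70 Secondary: 34E15 37D15 58E05}

\begin{abstract}
Let $f$ be a Morse-Bott function on a closed Riemannian manifold, and let $f_\e$ be a smooth
perturbation whose first order term restricts to a Morse function on the critical set of $f$.
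Banyaga and Hurtubise proved, for special metrics and perturbations, that the zero dimensional
moduli spaces of cascades are in bijection with those of gradient flow lines of $f_\e$. We prove the
correspondence in every dimension and for every such perturbation. The only hypothesis is that
cascades are cut out transversally, which holds for a dense set of metrics. We show that $f_\e$ is
Morse-Smale for all small $\e>0$, and that its compactified moduli spaces are homeomorphic to the
compactified moduli spaces of cascades. The homeomorphisms commute with concatenation, are smooth
up to the corners on each piece of a cascade moduli space, and preserve explicitly defined
orientations. Thus the two flow categories are isomorphic. An example shows that the
transversality required at segments of length zero cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to\R$ be a Morse-Bott function on a closed smooth Riemannian manifold $(M,g)$, and let $h$
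be a Morse function on the critical set $C$ of $f$. These data produce moduli spaces in two ways.
\begin{enumerate}
\item Keep $f$ fixed and form cascades, which alternate between gradient flow lines of $f$ in $M$
and gradient segments of $h$ in $C$ \cite{Bou,Fra}.
\item Extend $h$ to $M$ and take the gradient flow lines of $f+\e h$ for small $\e>0$ \cite{AB}.
\end{enumerate}
Banyaga and Hurtubise \cite{BH} compared the zero dimensional moduli spaces of these two
constructions, and hence the two chain complexes. The goal of this paper is to compare the
compactified moduli spaces of all dimensions, together with the way they are glued to one another.
This information is the flow category of Cohen, Jones and Segal \cite{CJS}.

\subsection*{Cascades}

For $q,p\in\Cr(h)$ let $\Mb^c(q,p)$ be the space of possibly broken flow lines with cascades from
$q$ to $p$. It is a union of closed \textit{pieces} $\Mb^c_J(q,p)$, indexed by the sets $J$ of
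critical levels of $f$ strictly between $q$ and $p$. The elements of $\Mb^c_J(q,p)$ meet $C$ at the
levels in $J$ and spend no time on $C$ at the other intermediate levels. Two pieces meet where a
gradient segment of $h$ has length zero.

We call $(f,g,h)$ \textit{regular} if the equations defining cascades are transverse, with segments
of length zero held at length zero (Definition \ref{regular}). For any $f$ and $h$ this holds for a
dense set of metrics.

\subsection*{Perturbing the Morse-Bott function}

By a \textit{perturbation} of $(f,g,h)$ we mean any smooth family of functions and metrics
$(f_\e,g_\e)$, $|\e|<1$, such that
$$
f_0=f,\qquad g_0=g,\qquad \frac{\partial f_\e}{\partial\e}\Big|_{\e=0}=h\ \text{ on } C .
$$
For small $\e>0$ the function $f_\e$ is Morse. It has one critical point $q_\e$ near each
$q\in\Cr(h)$ and no others, and the index of $q_\e$ is the total index $\lambda_q$ of $q$. We write
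$\Mb_\e(q,p)$ for the space of possibly broken gradient flow lines from $q_\e$ to $p_\e$.

\subsection*{Correspondence}

\begin{theorem}[Correspondence of Moduli Spaces]\label{main}
Let $(f_\e,g_\e)$ be a perturbation of a regular triple $(f,g,h)$. There is an $\e_0>0$ such that
for every $0<\e<\e_0$ the pair $(f_\e,g_\e)$ is Morse-Smale, and for all $q\ne p$ in $\Cr(h)$ there
are homeomorphisms
$$
\Phi_\e:\Mb^c(q,p)\longrightarrow\Mb_\e(q,p)
$$
with the following properties.
\begin{enumerate}
\item They commute with concatenation of broken flow lines.
\item Each piece $\Mb^c_J(q,p)$, and $\Mb_\e(q,p)$, is empty or a compact smooth manifold with corners
of dimension $\lambda_q-\lambda_p-1$, and $\Phi_\e$ restricts to a smooth embedding of each piece.
\item $\Phi_\e(\gamma)$ is continuous in $(\gamma,\e)$ and converges to $\gamma$ as $\e\to0$.
\item $\Phi_\e$ takes the orientation of Definition \ref{orientation} to the Morse orientation.
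\end{enumerate}
\end{theorem}

\begin{corollary}[Correspondence of Flow Categories and Chain Complexes]\label{cor}
For $0<\e<\e_0$ the cascade flow category of $(f,g,h)$ is isomorphic to the Morse flow category of
$(f_\e,g_\e)$, and its classifying space is homotopy equivalent to $M$. The cascade chain complex
over $\mathbb{Z}$ is equal to the Morse-Smale-Witten chain complex of $(f_\e,g_\e)$.
\end{corollary}

The correspondence theorem of \cite{BH} concerns the case $\lambda_q-\lambda_p=1$ and one explicit
perturbation. It assumes the Morse-Bott-Smale condition, which for some $f$ is not satisfied by any
metric \cite[\S2]{Lat}, and it takes the metric to be Euclidean in Morse-Bott charts. The metric is
also adjusted to make the perturbed functions Morse-Smale, and the sign of a cascade is defined by
transporting it from the Morse side. The hypotheses of \cite{BH} imply regularity.
Theorem \ref{main} needs none of these restrictions, and its signs depend only on $(f,g,h)$ and the
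usual choice of an orientation at each generator.

Correspondence theorems for rigid cascades are known in Floer theory, due to Bourgeois and Oancea
\cite{BO} for circles of Hamiltonian orbits and to Yao \cite{Yao} for tori of Reeb orbits. Schecter
and Xu \cite{SX} treat a related adiabatic limit in finite dimensions. Zhou \cite{Zho}, C\^ot\'e and
Kartal \cite{CK}, and Bonciocat \cite{Bon} recover cohomology or stable homotopy types from the flow
category whose objects are the critical submanifolds. We know of no earlier identification of the
higher dimensional compactified cascade spaces with those of the perturbed function.

The idea of applying geometric singular perturbation theory to this problem is due to \cite{BH}. We
use it through Shilnikov's boundary value problem, in the manner of Deng \cite{Den} and Schecter
\cite{Sch}. We combine it with the gluing parameter $1/T$, which is used to construct smooth
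structures in Floer theory in \cite{FOOO,Lar}. If a flow line spends time $T$ near $C$, then
$\sigma=1/T$ and $\tau=\e T$ satisfy
$$
\sigma\tau=\e .
$$
We show that $\sigma$ and $\tau$ are smooth coordinates on the compactified family of moduli spaces.
As $\e\to0$ this hyperbola degenerates into two half-axes, which are two adjacent pieces of the
cascade moduli space.

\subsection*{Outline of the paper}

Section \ref{morse} fixes conventions for Morse functions. Section \ref{cascades} defines regularity
and orientations and recalls Fenichel's theorem. In Section \ref{broken} we place cascades and
perturbed flow lines in one family, with a separate parameter for each critical level, and prove
compactness. In Section \ref{correspondence} we show that this family is a manifold with corners
(Theorem \ref{slab} and Lemma \ref{total}), and we trivialize it one parameter at a time. The
section ends with an example, just outside our hypothesis, that has one cascade and no flow line.

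\section{The Morse-Smale-Witten chain complex and the flow category}\label{morse}

Let $X$ be the negative gradient of a Morse-Smale function, and let
$\M(q,p)=(W^u(q)\cap W^s(p))/\R$. An orientation of $T^u_p=T_pW^u(p)$ orients $W^u(p)$ and the normal
bundle of $W^s(p)$. Having chosen one for every $p$, we orient $\M(q,p)$ by
\begin{equation}\label{morseor}
TW^u(q)=\R X\oplus T\M(q,p)\oplus T^u_p .
\end{equation}
The signed counts of the zero dimensional moduli spaces define the \textbf{Morse-Smale-Witten chain
complex}, whose homology is $H_*(M;\mathbb{Z})$ \cite{BHbook}.

The \textbf{flow category} has the critical points as objects and the spaces $\Mb(q,p)$ of broken flow
lines as morphism spaces. Composition is concatenation. We use the following smooth structure on
$\Mb(q,p)$. A function is smooth if locally it is a smooth function of
\begin{itemize}
\item the points where a flow line crosses transverse hypersurfaces, and
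\item the reciprocals of the travel times between two crossings separated by at most one break.
\end{itemize}
For the functions $f_\e$ we will prove that this defines a manifold with corners. Constructions for
metrics that are Euclidean near the critical points can be found in \cite{Weh} and the references
there.

\section{Morse-Bott functions and cascades}\label{cascades}

Let $X_\e$ be the negative gradient of $f_\e$ with respect to $g_\e$, and put $X=X_0$. Let $Y$ be the
negative gradient of $h$ with respect to $g|_C$, and let $\psi_t$ be its flow. Along $C$ the derivative
$DX$ is symmetric with kernel $TC$. Hence $TM|_C=TC\oplus\nu^-\oplus\nu^+$, where $DX$ is positive on
$\nu^-$ and negative on $\nu^+$. The \textbf{total index} $\lambda_q$ of $q\in\Cr(h)$ is the dimension of
$$
T^u_q=T_qW^u_h(q)\oplus\nu^-_q .
$$
Let $W^u(C)$ and $W^s(C)$ be the disjoint unions of the unstable and stable manifolds of the
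components of $C$. The beginning and endpoint maps $\partial_-:W^u(C)\to C$ and
$\partial_+:W^s(C)\to C$ are smooth fiber bundles whose fibers are cells \cite{AB,Fen}. Put
$$
\widehat W^u(q)=\partial_-^{-1}W^u_h(q),\qquad \widehat W^s(p)=\partial_+^{-1}W^s_h(p).
$$

\subsection*{Cascades}

\begin{definition}[\cite{Fra}]
A \textbf{flow line with $d\ge1$ cascades} from $q$ to $p$ consists of points
$u_1,\dots,u_d\in M-C$, each taken modulo the flow of $X$, and times $t_1,\dots,t_{d-1}\in[0,\infty)$,
such that
$$
u_1\in\widehat W^u(q),\qquad \psi_{t_a}(\partial_+u_a)=\partial_-u_{a+1}\ \ (1\le a<d),\qquad
u_d\in\widehat W^s(p).
$$
For $d=0$ it is a nonconstant orbit of $Y$ from $q$ to $p$.
\end{definition}

For $I=\{0\}$ or $I=(0,\infty)$ the set
$$
P^I=\{(u,t,v)\in W^s(C)\times I\times W^u(C)\mid \psi_t(\partial_+u)=\partial_-v\}
$$
is a manifold, because $\partial_-$ is a submersion.

\begin{definition}\label{regular}
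The triple $(f,g,h)$ is \textbf{regular} if $h$ is Morse-Smale on $(C,g|_C)$ and, for all $q$, $p$,
$d\ge 1$ and $I_1,\dots,I_{d-1}$, the map
\begin{align*}
\widehat W^u(q)\times P^{I_1}\times\dots\times P^{I_{d-1}}\times\widehat W^s(p)&\longrightarrow(M\times M)^d,\\
\bigl(v_1,(u_1,t_1,v_2),\dots,(u_{d-1},t_{d-1},v_d),u_d\bigr)&\longmapsto\bigl((v_1,u_1),\dots,(v_d,u_d)\bigr)
\end{align*}
is transverse to the product of the diagonals in $(M-C)\times(M-C)$.
\end{definition}

\noindent
Note: The hypotheses of \cite{BH} make the same equations transverse in three stages: the
intersections $W^u(C)\cap W^s(C)$, then their fibered products over $C$, and then the conditions at
$q$ and $p$ on every stratum. They therefore imply regularity.

\smallskip
Let $c_1<\dots<c_l$ be the critical values of $f$, and choose numbers $a_0<c_1<a_1<\dots<c_l<a_l$. Put
$$
C_n=C\cap f^{-1}(c_n),\qquad L_n=f^{-1}(a_n),\qquad N_n=f^{-1}[a_{n-1},a_n].
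$$
We call $N_n$ the \textbf{slab} at level $n$. For small $\e$ the field $X_\e$ crosses every $L_n$
transversally and downward. For $q\in C_j$ and $p\in C_i$ let $U(q)=\widehat W^u(q)\cap L_{j-1}$ and
$S(p)=\widehat W^s(p)\cap L_i$.

A flow line with cascades can cross $N_n$ in three ways. Let $P_n^{\rm f}$ be the set of pairs
$(u,v)\in L_n\times L_{n-1}$ lying on one orbit of $X$. Let $P^0_n$ and $P^+_n$ be the sets of
$(u,t,v)$ in $P^{\{0\}}$ and $P^{(0,\infty)}$ with $u\in L_n\cap W^s(C_n)$ and $v\in L_{n-1}$. For $i<j$
the flow lines with cascades from $q$ to $p$ are the points of the fibered products
\begin{equation}\label{strata}
U(q)\times_{L_{j-1}}P_{j-1}\times_{L_{j-2}}\dots\times_{L_{i+1}}P_{i+1}\times_{L_i}S(p),
\qquad P_n\in\{P^{\rm f}_n,P_n^0,P_n^+\}.
\end{equation}
Intersecting with a level set removes the flow direction, and $P^{\rm f}_n$ is the graph of a
diffeomorphism between open sets. So the second condition in Definition \ref{regular} says exactly that
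all the fibered products \eqref{strata} are transverse.

\begin{lemma}\label{dense}
Given $f$ and $h$, the metrics $g$ for which $(f,g,h)$ is regular are dense in the $C^\infty$ topology.
\end{lemma}

\proofstart
First perturb $g$ so that $h$ is Morse-Smale. Suppose $X'-X$ is supported away from $C$ and is tangent
to the level sets of $f$. Then $X'$ is the negative gradient of $f$ for the metric that agrees with $g$
on the level sets and makes $X'$ orthogonal to them, with $|X'|^2=-df(X')$. So by a small change of $g$
in a collar of $L_n$ we can compose the flow across $L_n$ with any diffeomorphism $\phi_n$ of $L_n$
near the identity. The matching condition at $L_n$ in \eqref{strata} becomes $\phi_n(v)=u$.

Let $\phi_n$ range over a finite dimensional family for which $\phi_n\mapsto\phi_n(v)$ is a submersion
for every $v$. With these parameters included the equations are transverse. There are finitely many
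systems \eqref{strata}, so Sard's theorem completes the proof.
\proofend

\subsection*{Orientations}

Orient $T^u_q$ for every $q\in\Cr(h)$. This orients the cell $\widehat W^u(q)$ and the normal bundle of
the cell $\widehat W^s(q)$.

\begin{definition}\label{orientation}
Let $(f,g,h)$ be regular. Flow lines with zero cascades are oriented by \eqref{morseor}, applied to
$\widehat W^u(q)$, $\widehat W^s(p)$ and $Y$. A fibered product \eqref{strata} with no factor $P^0_n$
is oriented from left to right, as follows.
\begin{enumerate}
\item Orient $U(q)$ by $T\widehat W^u(q)=\R X\oplus TU(q)$.
\item Let $Q\to L_n$ be the oriented product formed so far. Then $Q\times_{L_n}P_n^{\rm f}$ is open in $Q$
and inherits its orientation. The product $Q\times_{L_n}P_n^+$ is a bundle over $Q^s\times(0,\infty)$,
where $Q^s\subset Q$ is the preimage of $W^s(C_n)$. Its fiber $S$ is the sphere in which $L_{n-1}$
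meets a fiber of $\partial_-$. Orient $\nu^-$ along the segment of $Y$, and orient $Q^s$ and $S$ by
$TQ=TQ^s\oplus\nu^-$ and $\nu^-=\R X\oplus TS$. Give $Q\times_{L_n}P_n^+$ the orientation of
$$
TQ^s\oplus\R(-\partial/\partial t)\oplus TS .
$$
\item Orient the last product $\M=Q\times_{L_i}S(p)$ by $TQ=T\M\oplus T^u_p$.
\end{enumerate}
\end{definition}

\noindent
Note: The orientation of $\nu^-$ is used twice in (2), so its choice does not matter. No orientability
of $M$, $C$ or $\nu^-$ is assumed.

\subsection*{The slow manifold}

We use the following form of Fenichel's theorem \cite[Theorem 9.1]{Fen}; see also \cite{Jon}.

\begin{theorem}[Fenichel]\label{fenichel}
Fix $k<\infty$. For sufficiently small $|\e|$ there are, near $C$, locally invariant manifolds $W^s_\e$
and $W^u_\e$ of $X_\e$ that meet in a compact invariant manifold $C_\e$. There are also fibrations
$\pi^s:W^s_\e\to C_\e$ and $\pi^u:W^u_\e\to C_\e$ that commute with the flow. All of these are of class
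$C^k$, jointly with $\e$, and at $\e=0$ they reduce near $C$ to $W^s(C)$, $W^u(C)$, $C$, $\partial_+$ and
$\partial_-$. The fibers of $\pi^s$ contract exponentially in forward time, and $W^s_\e$ contains every
forward orbit that stays near $C$. The same holds for $\pi^u$ and $W^u_\e$ in backward time.
\end{theorem}

Since $X$ vanishes on $C$, we have $X_\e|_{C_\e}=\e Y_\e$. Differentiate at $\e=0$. The image of $DX$ is
orthogonal to $TC$, so $Y_0$ is the orthogonal projection of $\partial_\e X_\e$ to $TC$. Thus $Y_0=Y$.
This gives the description of the critical points $q_\e$ stated in the introduction. It also shows that
near $C$ the manifold $W^u(q_\e)$ is the union of the fibers of $\pi^u$ over the unstable manifold of
$q_\e$ for $Y_\e$, and similarly for $W^s(q_\e)$. We record two consequences.

\begin{itemize}
\item[(F1)] As $\e\to0$, the manifolds $W^u(q_\e)$ and $W^s(q_\e)$ converge in $C^1$, on compact subsets
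of the limit, to $\widehat W^u(q)$ and $\widehat W^s(q)$.
\item[(F2)] If $h$ is Morse-Smale and $q,p$ lie at the same level, then $W^u(q_\e)\pitchfork W^s(p_\e)$
for all small $\e>0$.
\end{itemize}
For (F2), note that $f_\e$ drops by $O(\e)$ along a connecting orbit. The orbit therefore stays near $C$
and lies on $C_\e$, where $Y_\e$ is Morse-Smale by openness \cite{Pal}.

Near $c\in C$ choose $\e$-dependent coordinates $(x,y,z')$ with $W^s_\e=\{y=0\}$ and $W^u_\e=\{x=0\}$, and put
$z=z'(\pi^s(x,0,z'))+z'(\pi^u(0,y,z'))-z'$. The fibers of $\pi^s$ and $\pi^u$ are then level sets of $z$.
By Hadamard's lemma $X_\e$ takes the Fenichel normal form
\begin{equation}\label{normal}
\dot x=A^sx,\qquad \dot y=A^uy,\qquad \dot z=\e Y_\e(z)+R(x,y).
\end{equation}
Here the matrices $A^s,A^u$ and the bilinear map $R$ depend on $(x,y,z,\e)$, with any prescribed finite
smoothness. We may assume that $-A^s$ and $A^u$ are symmetric and positive definite at $c$ when $\e=0$.
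If $c\in\Cr(h)$, we also take $z=(\xi,\eta)$ such that the local stable and unstable manifolds of $c_\e$
for $Y_\e$ are $\{\eta=0\}$ and $\{\xi=0\}$.

\section{Broken flow lines with cascades}\label{broken}

Throughout, $\e_0>0$ is small and may be decreased finitely many times.

\begin{definition}
The space $\Theta$ of \textbf{durations} $(\e,T,\tau)$ is the closure of
$\{\e>0,\ T<\infty,\ \tau=\e T\}$ in $[0,\e_0)\times(0,\infty]\times[0,\infty]$. Put $\sigma=1/T$ and
$\rho=1/\tau$. We make $\Theta$ a smooth surface with corners using the charts
$$
(\sigma,\tau)\ \text{ on }\{\tau<\infty\},\ \text{ where }\e=\sigma\tau;\qquad
(\e,\rho)\ \text{ on }\{\tau>0\},\ \text{ where }\sigma=\e\rho .
$$
The point $\sigma=\tau=0$ is the \textbf{node}.
\end{definition}

The functions $\e$ and $\sigma$ are smooth on $\Theta$, and $d\e\neq0$ except at the node. We refer to $T$
as fast time and to $\tau$ as slow time.

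A \textbf{broken segment} of a Morse gradient field is a chain made of a forward half-orbit, finitely many
nonconstant full orbits, and a backward half-orbit, joined at zeros of the field. These zeros are its
\textbf{breaks}. Half-orbits and finite segments are allowed to be constant.

\begin{definition}
An \textbf{arc} in a slab $N_n$ is a path in $N_n$ of one of the following types, together with its duration.
\begin{enumerate}
\item An orbit segment of $X_\e$, $\e\ge0$, with $0<T<\infty$ and $\tau=\e T$.
\item A broken segment of $X_\e$, $\e>0$, with $T=\tau=\infty$.
\item For $\e=0$ and $T=\infty$: a forward half-orbit of $X$ from a point $u$ to $\partial_+u$, then a
segment of $Y$ from $\partial_+u$ to $\partial_-v$, then a backward half-orbit of $X$ ending at $v$. The
segment of $Y$ either takes time $\tau<\infty$, or is broken and $\tau=\infty$.
\end{enumerate}
An arc is \textbf{nodal} if its duration is the node. Arcs \textbf{converge} if their durations converge in
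$\Theta$ and their paths converge uniformly after monotone reparameterization.
\end{definition}

\noindent
Note: Given $\e$, the path of a nonconstant arc determines its duration, with one exception. If $\e=0$ and
the path meets $C$ in a single point of $\Cr(h)$, then $\tau\in[0,\infty]$ records the time spent resting there.

\begin{lemma}\label{compact}
A sequence of arcs in $N_n$ whose durations converge in $\Theta$ has a convergent subsequence.
\end{lemma}

\proofstart
Let $(\e_\mu,T_\mu,\tau_\mu)\to(\e,T,\tau)$. If $T<\infty$, this is continuous dependence for ordinary
differential equations. If $\e>0$, or if all the arcs have type (3), it is the usual compactness for Morse
gradient segments \cite{Weh}, applied on $M$ or on $C$. An arc of type (2) has a bounded number of orbits,
and each can be replaced by a long finite segment of itself. So it remains to consider orbit segments
$w_\mu:[0,T_\mu]\to N_n$ with $\e_\mu\to0$ and $T_\mu\to\infty$.

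Assume $w_\mu(0)\to u$ and $w_\mu(T_\mu)\to v$. Then $u\in W^s(C_n)$ and $v\in W^u(C_n)$. Choose
$s_\mu\to\infty$ so slowly that $s_\mu<T_\mu/3$, that $\e_\mu s_\mu\to0$, and that the first and last
subsegments of length $s_\mu$ converge to the half-orbits of $u$ and $v$. On $J_\mu=[s_\mu,T_\mu-s_\mu]$ the
function $f_{\e_\mu}$ drops by an amount $E_\mu\to0$. Hence $\int_{J_\mu}|\dot w_\mu|^2=O(E_\mu)$, and $w_\mu$
approaches $C$ uniformly on $J_\mu$.

Let $\pi$ be the nearest point projection to $C$ and $D$ the distance to $C$. We have $D=O(|X_\e|+\e)$.
We also have $d\pi(X)=O(D^2)$, because the image of $DX$ is orthogonal to $TC$. Therefore
$$
\frac{d}{dt}\,\pi w_\mu=\e_\mu Y(\pi w_\mu)+O(|\dot w_\mu|^2+\e_\mu^2).
$$
Over a subinterval of $J_\mu$ of slow length at most $S$, the error integrates to $O(E_\mu+\e_\mu S)$. By
Gronwall's inequality, $\pi w_\mu$ is within $o(1)$ of an orbit of $Y$ on such subintervals, uniformly for
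fixed $S$. This settles the case $\tau<\infty$.

If $\tau=\infty$, then $\pi w_\mu$ first follows the orbit of $\partial_+u$ toward a critical point $r$.
Consider the first later time at which it leaves a small ball around $r$, or the end of $J_\mu$ if there is
no such time. Translates by that time subconverge to an orbit of $Y$ whose past lies in the closed ball, so
this orbit comes from $r$. Between the incoming and outgoing orbits $\pi w_\mu$ converges to $r$, since the
only full orbit in the ball is constant. Repeat the argument from the outgoing orbit. It terminates because
$h$ decreases at each step, and the limit is a broken segment from $\partial_+u$ to $\partial_-v$.
\proofend

Let $\mathsf a$ be $L_n$ or a critical point $q$ of $h$ in $C_n$. Let $\mathsf b\ne\mathsf a$ be $L_{n-1}$ or a
critical point $p$ of $h$ in $C_n$. Define $\Z(\mathsf a,\mathsf b)$ to be the space of arcs in $N_n$ that begin
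on $L_n$ or at $q_\e$, and end on $L_{n-1}$ or at $p_\e$, respectively. If either end is a critical point we
require $\tau=\infty$, and we do not count that end as a break. By Lemma \ref{compact} the map
$\e:\Z(\mathsf a,\mathsf b)\to[0,\e_0)$ is proper.

\begin{definition}
For $q\in C_j$ and $p\in C_i$ with $i<j$ let
$$
\X(q,p)=\Z(q,L_{j-1})\times_{L_{j-1}}\Z(L_{j-1},L_{j-2})\times_{L_{j-2}}\dots\times_{L_i}\Z(L_i,p).
$$
For $i=j$ let $\X(q,p)=\Z(q,p)$, and for $i>j$ let it be empty. Write $(\e_n,T_n,\tau_n)$ for the duration
of the arc at level $n$, and put $\mathbf e=(\e_i,\dots,\e_j)$.
\end{definition}

The parameters $\e_n$ are independent of one another, and $\mathbf e$ is proper. Cutting flow lines along the
$L_n$ gives
$$
\mathbf e^{-1}(0,\dots,0)=\Mb^c(q,p),\qquad \mathbf e^{-1}(\e,\dots,\e)=\Mb_\e(q,p).
$$
By compactness, the topology on these fibers is also the one given by the Hausdorff distance between images
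together with the times $\tau_n$, as in \cite{BH}. For a critical point $r\in C_n$, concatenation is a map
\begin{equation}\label{concat}
\X(q,r)\times_{\e_n}\X(r,p)\longrightarrow\X(q,p).
\end{equation}
At $\mathbf e=0$ it is the composition law of the \textbf{cascade flow category}.

\section{The Correspondence Theorem}\label{correspondence}

\subsection{Passing a critical submanifold}

The following is a version of Deng's lemma \cite{Den,Sch}. We prove it in the form that we need.

\begin{lemma}\label{shilnikov}
Fix $k\ge1$. Consider a system in $w=(x,y,z)$ near the origin,
$$
\dot x=A^s(w)x,\qquad \dot y=A^u(w)y,\qquad \dot z=F(z)+R(w)(x,y),
$$
with $C^{k+2}$ coefficients. Assume that $-A^s(0)$ and $A^u(0)$ are symmetric and positive definite, that
$F(0)=0$, and that $DF(0)$ is nilpotent. The coefficients can be modified outside a neighborhood of the
origin so that the following holds.

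For $T\ge0$, small $x_0,y_1$ and any $z_0$, there is a unique solution on $[0,T]$ with $x(0)=x_0$, $y(T)=y_1$
and $z(0)=z_0$. It is $C^k$ in $(t,T,x_0,y_1,z_0)$. Let $\dot\zeta=F(\zeta)$ and $\zeta(0)=z_0$. There is a
$\kappa>0$ such that the following estimates hold uniformly, together with all derivatives of order at
most $k$ in these variables.
\begin{enumerate}
\item[(a)] $x(T)$, $y(0)$ and $z(t)-\zeta(t)$ are $O(e^{-\kappa T})$.
\item[(b)] For $t\le2T/3$ we have $w(t)-(0,0,\zeta(t))=O(e^{-\kappa t})$ and $\partial_Tw(t)=O(e^{-\kappa T})$.
\end{enumerate}
The same statements hold for the same system with time reversed.
\end{lemma}

\proofstart
Suppose the eigenvalues of $-A^s(0)$ and $A^u(0)$ are at least $2\omega>0$, and put
$$
\beta=\frac{\omega}{4(k+1)(k+2)},\qquad \Lambda=A^s(0)\oplus A^u(0)\oplus0 .
$$
Make $DF(0)$ small by a linear change of $z$, rescale $w$, and cut off $A^s-A^s(0)$, $A^u-A^u(0)$, $F$ and $R$.
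We can arrange that these terms have arbitrarily small $C^{k+2}$ norm. The system becomes
$\dot w=\Lambda w+\mathcal N(w)$ with $\mathcal N$ small in $C^{k+2}$. We take $|x_0|,|y_1|\le1$.

Let $\|v\|_b=\sup_{[0,T]}e^{-bt}|v(t)|$. For $\dot v=\Lambda v+G$, integrate the $x$ and $z$ components from $0$
and the $y$ component from $T$. For $\beta\le b\le\omega$ this gives
\begin{equation}\label{linear}
\|v\|_b\le K\bigl(|v_x(0)|+|v_z(0)|+e^{-bT}|v_y(T)|+\|G\|_b\bigr),
\end{equation}
with $K$ independent of $T$. Since $D\mathcal N$ is small, the contraction principle gives existence and
uniqueness. For the same reason \eqref{linear} also holds, with $2K$ in place of $K$, for
$\dot v=\Lambda v+D\mathcal N(w)v+G$. In particular $\partial y(T)/\partial y(0)$ is invertible, and the implicit
function theorem shows that $w$ is $C^{k+2}$ in all variables.

The equations for $x$ and $y$ give $|x(t)|\le e^{-\omega t}$ and $|y(t)|\le e^{-\omega(T-t)}$. Hence
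$|x||y|\le e^{-\omega T}$, and Gronwall's inequality gives $z-\zeta=O(e^{-\omega T/3})$. The function
$v=\partial_Tw$ solves the homogeneous linearized equation with $v_x(0)=0$, $v_z(0)=0$ and $v_y(T)=-\dot y(T)$.
So \eqref{linear} with $b=\omega$ gives $\partial_Tw(t)=O(e^{-\omega(T-t)})$. Thus (a) and (b) hold without
derivatives, with $\omega/3$ in place of $\kappa$.

Let $D^\alpha$ denote a derivative in $(T,x_0,y_1,z_0)$. We claim that
$$
\partial_t^aD^\alpha w(t)=O(e^{|\alpha|\beta t})\qquad\text{for }1\le a+|\alpha|\le k+2 ,
$$
and we argue by induction on $|\alpha|$. The differential equation reduces the claim to $a=0$. The function
$v=D^\alpha w$ solves the linearized equation, with $G$ a sum of products of derivatives of lower order.
Hence $G=O(e^{|\alpha|\beta t})$. The values $v_x(0)$ and $v_z(0)$ are bounded. Differentiating $y(T)=y_1$
expresses $v_y(T)$ through bounded terms and terms $\partial_t^aD^{\alpha'}y(T)$ with $|\alpha'|<|\alpha|$. Now
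\eqref{linear} with $b=|\alpha|\beta$ proves the claim. The claim also applies to $\zeta$, which is the case
$x_0=0$, $y_1=0$.

Each quantity $H$ in (a) or (b) is therefore $O(e^{-\omega S/3})$, where $S$ is $T$ or $t$ as stated, and its
derivatives of order at most $k+1$ are $O(e^{(k+2)\beta S})$. Apply the interpolation inequality
$$
\|H\|_{C^k}\le K\|H\|_{C^0}^{1/(k+1)}\|H\|_{C^{k+1}}^{k/(k+1)}
$$
on convex subsets of unit size of the domain. This gives (a) and (b) with $\kappa=\omega/(12(k+1))$. The
hypotheses are symmetric under time reversal.
\proofend

The next lemma plays the role of the Exchange Lemma in \cite{BH}. Its point is that smoothness holds up to
the corners of $\Theta$.

\begin{lemma}\label{passage}
Fix $k\ge1$. Every $c\in C$ has arbitrarily small neighborhoods, called \textbf{boxes}, with the following
property. Let $\alpha$ be an arc in the box with $\e=0$ and $T=\infty$. The arcs near $\alpha$ are parameterized
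homeomorphically by their duration $\theta\in\Theta$ together with
$$
(x_0,y_1,z_0)\ \text{ if }\tau(\alpha)<\infty,\qquad (x_0,y_1,\xi_0,\eta_1)\ \text{ if }\tau(\alpha)=\infty .
$$
These parameters range over an open set, and they satisfy the following.
\begin{enumerate}
\item The two endpoints are $C^k$ functions of the parameters. Together with $\theta$ they form an immersion
near $\alpha$.
\item When $\e=0$ and $T=\infty$ the endpoints are $(x_0,0,z_0)$ and $(0,y_1,z_1)$. Here $z_1=\psi_\tau z_0$ if
$\tau<\infty$, while $z_0=(\xi_0,0)$ and $z_1=(0,\eta_1)$ if $\tau=\infty$.
\item Near any arc of the family with $\e=0$, and any finite $s$ with $0<s\le\tau/2$, the point at slow time
$s$ from either end is a $C^k$ function of $s$ and the parameters.
\end{enumerate}
For $\e>0$ there are also boxes around $r_\e$ in which the arcs near a broken arc are parameterized by
$(x_0,y_1,\theta)$. Statement (1) holds for them, and the endpoints are $(x_0,0)$ and $(0,y_1)$ when $T=\infty$.
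\end{lemma}

\proofstart
Apply Lemma \ref{shilnikov} to \eqref{normal}, counting $\e$ as a component of $z$. The derivative of
$(z,\e)\mapsto(\e Y_\e(z),0)$ at the origin is nilpotent. Take the box to be a small product of balls in the
unmodified region, containing no critical point of $h$ other than possibly $c$. We use one observation
repeatedly: a function that is $O(e^{-\kappa T})$ together with $k$ derivatives extends by zero to a $C^k$
function of $\sigma=1/T\ge0$, and its differential vanishes at $\sigma=0$.

Suppose $\tau(\alpha)<\infty$. An arc near $\alpha$ with $T<\infty$ is the solution with data $(T,x_0,y_1,z_0)$,
and $\zeta$ is the segment of $Y_\e$ of time $\tau$ starting at $z_0$. Conversely, for parameters near those of
$\alpha$ the solution stays in the box, because $|x|\le|x_0|$, $|y|\le|y_1|$ and $z$ is close to $\zeta$. Its
endpoints are $(x_0,0,z_0)$ and $(0,y_1,\zeta(T))$, up to the error terms in Lemma \ref{shilnikov}(a). At
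$\sigma=0$ these errors vanish, and the same parameters describe the arcs of type (3). This proves (1) and (2).

Suppose $\tau(\alpha)=\infty$, so that $c\in\Cr(h)$. Apply Lemma \ref{shilnikov} also to $Y_\e$, with
$(\xi,\eta,\e)$ in place of $(x,y,z)$. It parameterizes the segments $\zeta$ by $\tau$, the initial value $\xi_0$
and the final value $\eta_1$. Their endpoints are $C^k$ in $(\xi_0,\eta_1,\e,\rho)$, and are $(\xi_0,0)$ and
$(0,\eta_1)$ at $\rho=0$. Substitute this initial point for $z_0$, and $\e\rho$ for $\sigma$, in the previous
paragraph. For $\rho=0$ and $\e>0$ we obtain the broken arcs, because the local stable and unstable manifolds
of $c_\e$ are $\{y=0,\eta=0\}$ and $\{x=0,\xi=0\}$. The parameter $\eta_1$ differs from the $\eta$ coordinate of
the final point by an error term. So (1) and (2) hold again.

In both cases the parameters depend continuously on the arc. The inverse is continuous by Lemma \ref{compact}.

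For (3), put $t=s/\e$ and $T=1/(\e\rho)$. The point $\zeta(t)$ is the time $s$ image of $z_0$ under $Y_\e$, so it
is $C^k$. Differentiate $w(t)-(0,0,\zeta(t))$ at most $k$ times in $s$, $\e$, $\rho$, $x_0$, $y_1$ and $z_0$. By
Lemma \ref{shilnikov}(b), the terms without $\partial_T$ are bounded by a power of $1/\e$ times
$e^{-\kappa s/\e}$. The other terms are bounded by a power of $T$ times $e^{-\kappa T}$. All of them tend to zero
uniformly as $\e\to0$. For $\e>0$ the point $w(t)$ is $C^k$ up to $\rho=0$, being the time $s/\e$ image of the
initial point. This proves (3) for the initial end. For the other end reverse time, and use that $z(T)$ is
$C^k$ by (1).

For the last statement, straighten the stable and unstable manifolds of $r_\e$ and apply Lemma
\ref{shilnikov}, with the parameter $\e$ as the only $z$ variable.
\proofend

\subsection{A smooth structure on the family of moduli spaces}

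Let $\gamma\in\Z=\Z(\mathsf a,\mathsf b)$. A \textbf{section} of $\gamma$ is a small hypersurface $\Sigma\subset M$
that meets $\gamma$ in one point and is of one of two kinds.
\begin{itemize}
\item A \textbf{fast} section is transverse to $X_\e\ne0$ at that point. The level sets $L_n$ and $L_{n-1}$
count as fast sections at the ends of $\gamma$.
\item A \textbf{slow} section occurs only when $\e=0$. The point is interior to the segment of $Y$, and
$\Sigma$ is transverse to $Y\neq0$ there.
\end{itemize}

Every arc near $\gamma$ meets $\Sigma$ exactly once and has $\Sigma$ as a section. This is clear for a fast
section. For a slow section, a nearby arc contains a subarc close to a short segment of $Y$ centered at the
point. By Lemma \ref{passage}(3) this subarc, parameterized by slow time, is $C^1$ close to that segment away
from its ends. By Lemma \ref{compact} and the note preceding it, cutting arcs at sections is continuous.

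The \textbf{basic maps} at $\gamma$ are the following.
\begin{itemize}
\item The parameter $\e$.
\item The intersection point with a section of $\gamma$.
\item The duration, in $\Theta$, of the subarc between two sections at distinct points of $\gamma$, provided
$\gamma$ has at most one break between them.
\end{itemize}
They are defined and continuous near $\gamma$, and they are basic at all nearby arcs.

The \textbf{normal coordinates} at $\gamma$ are $(\sigma,\tau)$ if $\gamma$ is nodal. Otherwise they are $\e$ and,
for each break $r$, the reciprocal $\rho_r$ of the slow time between two sections that enclose only that break.

\begin{theorem}\label{slab}
Assume that $h$ is Morse-Smale. Then $\Z$ has a unique structure of a smooth manifold with corners such that
the basic maps are smooth and, near each point, finitely many of them form an immersion. Moreover:
\begin{enumerate}
\item The normal coordinates at $\gamma$ are part of a coordinate system. Near $\gamma$ the boundary is the set
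where one of them vanishes.
\item Concatenation maps $\Z(\mathsf a,r)\times_\e\Z(r,\mathsf b)$ diffeomorphically onto the face $\rho_r=0$.
\item The strata of unbroken arcs have their usual smooth structures. For $\e=0$ they are $P^{\rm f}_n$, $P^0_n$,
$P^+_n$, $U(q)$, $S(p)$ and the moduli spaces of $h$.
\end{enumerate}
\end{theorem}

\proofstart
\textit{Step 1: charts of class $C^k$.} Fix $k$, and let $\gamma\in\Z$ have $\e=0$. Choose sections that cut
$\gamma$ into subarcs, each of which is a finite segment of $X$ or an arc with $T=\infty$ in a box. If $\gamma$
begins at $q$, we take the first subarc in a box around $q$. The nearby arcs that begin at $q_\e$ and have
$\tau=\infty$ are then given by $x_0=0$, $\xi_0=0$, $\rho=0$ in Lemma \ref{passage}. We treat an end at $p$ in
the same way. Finite segments are parameterized by their initial point, $T$ and $\e$.

Let $Q$ be the space of tuples of arcs that are near these subarcs and have a common value of $\e$. At most one
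subarc is nodal, and $\e$ is a coordinate for each of the others. So $Q$ is a manifold with corners. Cutting
identifies a neighborhood of $\gamma$ with the subset of $Q$ where consecutive arcs meet and the cut points,
including any ends on $L_n$ or $L_{n-1}$, lie on the sections. These equations are $C^k$ by Lemma
\ref{passage}(1).

We claim that they are transverse on the stratum of $Q$ where $\e$ and the $\rho_r$ vanish, or where $\sigma$
and $\tau$ vanish in the nodal case. On that stratum Lemma \ref{passage}(2) applies, and we go through the
equations in turn.

A finite segment contributes only a holonomy map between two sections, and can be eliminated. At a fast
section, the condition $(x_0,0,z_0)\in\Sigma$ is solved by moving $x_0$ along $X$. The condition
$(0,y_1,z_1)\in\Sigma$ is solved in the same way.

At a slow section, the end $(0,y_1,z_1)$ of one subarc is equated with the beginning $(x_0,0,z_0)$ of the next.
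These variables $y_1$ and $x_0$ occur in the equations at no other section, and their variations span
$\nu^-\oplus\nu^+$. So the components of the equation normal to $C$ are transverse, and they give $y_1=0$ and
$x_0=0$.

The remaining equations lie in $C$. They say that segments of $Y$ fit together and are cut on the sections.
The cut points can be moved independently along their orbits. So the only possible failure of transversality
is in the condition that an orbit between consecutive critical points $r,r'$ lies in
$W^u_h(r)\cap W^s_h(r')$. The Morse-Smale condition excludes this, and the claim follows.

The implicit function theorem now gives a $C^k$ chart at $\gamma$ whose boundary coordinates are those of $Q$.
By Lemma \ref{passage}(1), the cut points and the durations of the subarcs, together with $\e$, immerse this
chart. All of these are basic maps.

If $\gamma$ has $\e>0$, the same construction works with boxes around the zeros of $X_\e$. All sections are
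fast, and transversality at fixed $\e$ is (F2). In this case no bound on $\e$ depending on $k$ is needed.

\smallskip
\textit{Step 2: every basic map at every point $\gamma'$ of such a chart is $C^k$ in the chart.} Let $\Sigma$ be
a section of $\gamma'$. We first show that the intersection point is $C^k$, and that so is its signed slow time
from a cut point on the same unbroken part of $\gamma'$.

If $\Sigma$ is fast, then the orbit of $X_\e$ on which it lies contains a cut point. The intersection point and
the finite fast time from that cut point are $C^k$, by smooth dependence for ordinary differential equations.

Suppose $\Sigma$ is slow and is interior to a subarc. It lies at finite slow time $s$ from the nearer end of that
subarc. The function in Lemma \ref{passage}(3) has $s$-derivative $Y$, which is transverse to $\Sigma$. The
implicit function theorem shows that $s$ and the intersection point are $C^k$.

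Suppose $\Sigma$ is slow and passes through a cut point. Choose two auxiliary sections slightly before and
after it, so that the subarc between them lies in a box. By the previous case the endpoints and slow time of
this subarc are $C^k$, and hence so are its parameters. Now apply Lemma \ref{passage}(3) to this subarc.

Next consider the duration between two sections. There are four cases, according to its value at $\gamma'$.
\begin{itemize}
\item If $T<\infty$, then $(\e,T)$ are coordinates on $\Theta$, and $T$ is $C^k$ by smooth dependence.
\item If $0<\tau<\infty$, then $(\e,\tau)$ are coordinates, and $\tau$ is a signed sum of finite $C^k$ slow times.
\item If $\tau=\infty$, let $\tau'=1/\rho'$ be the slow time of the subarc of the chart that contains the break.
Then $\tau=\tau'+s$, where $s$ is finite and $C^k$. Hence $\rho=\rho'/(1+s\rho')$ is $C^k$.
\item At the node, let $(\sigma',\tau')$ be the duration of the nodal subarc of the chart. Then $T=T'+t$, where
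$t$ is finite and $C^k$. Hence $\sigma=\sigma'/(1+t\sigma')$ and $\tau=\tau'(1+t\sigma')$ are $C^k$.
\end{itemize}
The last two formulas also show that the normal coordinates are positive multiples of the corresponding
coordinates of $Q$.

\smallskip
\textit{Step 3: conclusion.} The coordinates of each chart are locally $C^k$ functions of basic maps. By Step 2
any two charts are therefore $C^k$ compatible. So $\Z$ has a $C^k$ structure for every $k$, and each of these
refines the preceding ones.

At $\gamma$, complete the normal coordinates to a $C^1$ coordinate system using smooth functions of basic maps.
On their whole domain these functions are $C^k$ for every $k$ and have invertible differential. Hence such
coordinate systems form a $C^\infty$ atlas. Uniqueness is immediate, and (1) and (3) were obtained in Steps 1
and 2. For (2), a broken subarc in a box splits into an arc ending at $r_\e$, with parameters $(x_0,\xi_0)$, and an
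arc beginning there, with parameters $(y_1,\eta_1)$. So the restriction of a chart to $\rho_r=0$ is the fibered
product of two charts.
\proofend

From now on $(f,g,h)$ is regular. The normal coordinates at a point of $\X(q,p)$ are those of all its arcs.

\begin{lemma}\label{total}
For small $\e_0$ the space $\X(q,p)$ is a smooth manifold with corners. At each point the normal coordinates are
part of a coordinate system and define the boundary. The maps \eqref{concat} are diffeomorphisms onto faces. For
$0<\e<\e_0$ the pair $(f_\e,g_\e)$ is Morse-Smale, and $\Mb_\e(q,p)$ is a manifold with corners of dimension
$\lambda_q-\lambda_p-1$.
\end{lemma}

\proofstart
Let $\gamma\in\mathbf e^{-1}(0)$. Restrict the matching equations on the $L_n$ to the stratum of the product of the
spaces $\Z$ that contains $\gamma$. By Theorem \ref{slab}(2) and (3), they split into one system \eqref{strata} for
each unbroken component of $\gamma$ that changes level. These systems are transverse by regularity. So the
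equations are transverse at $\gamma$ with all normal coordinates held fixed.

The same is true at nearby points. Indeed, the differentials of the normal coordinates at a nearby point lie in
the span of the differentials of the normal coordinates centered at $\gamma$. Since $\mathbf e$ is proper, these
neighborhoods cover $\X(q,p)$ once $\e_0$ is small. The implicit function theorem and Theorem \ref{slab} give the
first three assertions.

At an unbroken point with $\mathbf e=(\e,\dots,\e)$ and $i<j$, transversality of the matching equations at fixed
$\mathbf e$ means that $W^u(q_\e)\pitchfork W^s(p_\e)$. The case $i=j$ is (F2). Finally, $\mathbf e$ is a submersion on
every stratum where all $\e_n>0$. Its fibers there have dimension $\lambda_q-\lambda_p-1$, by counting dimensions at
unbroken points.
\proofend

The smooth structure on $\Mb_\e(q,p)$ is the one described in Section \ref{morse}. Indeed, a travel time across
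several slabs with at most one break is a sum of travel times within slabs, at most one of which is infinite.

For $i<n<j$ the set $\{\e_n=0\}$ is the union of the two faces
$$
F_n^{\rm fast}=\{\tau_n=0\},\qquad F_n^{\rm slow}=\{\e_n=0,\ T_n=\infty\}.
$$
They meet where the arc at level $n$ is nodal. For $n=i$ or $n=j$ the set $\{\e_n=0\}$ is a single face. We have
\begin{equation}\label{pieces}
\Mb^c_J(q,p)=\{\e_i=\e_j=0\}\cap\bigcap_{n\in J}F_n^{\rm slow}\cap\bigcap_{n\notin J}F_n^{\rm fast},
\end{equation}
where $n$ runs over the intermediate levels. Hence each piece is a compact manifold with corners of dimension
$\lambda_q-\lambda_p-1$. Its smooth structure is generated by the basic maps at $\e=0$, so it depends only on
$(f,g,h)$. We also see that $\X(q,p)$ is empty unless $\lambda_q>\lambda_p$.

\subsection{Correspondence theorem}

\begin{lemma}\label{fields}
There are smooth vector fields $V_1,\dots,V_l$ on all the spaces $\X(q,p)$, with $V_n=0$ unless $i\le n\le j$, such
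that the following conditions hold for $i\le n\le j$.
\begin{enumerate}
\item[(V1)] $V_n\e_{n'}=0$ for $n'\ne n$, and $V_n\e_n=1$ if $n=i$ or $n=j$.
\item[(V2)] $V_n\sigma_n>0$ and $V_n\tau_n>0$ at the points that are nodal at level $n$, and $V_n\e_n>0$ at all other
points.
\item[(V3)] $V_n$ is tangent to each face \eqref{concat}, and restricts there to $(V_n,V_n)$.
\end{enumerate}
\end{lemma}

\proofstart
We use induction on $\lambda_q-\lambda_p$. By (V1) for the two factors, $(V_n,V_n)$ is tangent to the fibered product
\eqref{concat}, and it satisfies (V1) and (V2) there. By (V3) for the factors, the fields so prescribed on different
faces agree on their intersections.

All the conditions are convex. By a partition of unity it is therefore enough to construct $V_n$ near each point
$\gamma$, in coordinates that include the normal coordinates. If $\gamma$ is unbroken, take
$\partial/\partial\sigma_n+\partial/\partial\tau_n$ when it is nodal at level $n$, and $\partial/\partial\e_n$ otherwise.

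If $\gamma$ is broken, then for a nonempty set $I$ of its breaks let $\mathrm{pr}_I$ set the coordinates $\rho_r$,
$r\in I$, equal to zero. Define the coefficients of the field by
$$
V_n=\sum_{I\ne\emptyset}(-1)^{|I|+1}\,V_n\circ\mathrm{pr}_I ,
$$
where the right side uses only the prescribed values. This extends the prescribed fields, so (V3) holds. The
equations in (V1) are affine in the coefficients and do not involve the $\rho_r$; at a nodal level $n'$ the equation is
$\tau_{n'}V_n\sigma_{n'}+\sigma_{n'}V_n\tau_{n'}=0$. Since $\sum(-1)^{|I|+1}=1$, they continue to hold. Condition (V2) holds
at $\gamma$, and hence nearby. In the nodal case this follows from $V_n\e_n=\tau_nV_n\sigma_n+\sigma_nV_n\tau_n$.
\proofend

\noindent
\textbf{Proof of Theorem \ref{main}:} The Morse-Smale property is part of Lemma \ref{total}. By (V1) and (V3) the field
$V_n$ is tangent to every face other than those in $\{\e_n=0\}$. By (V2) it points strictly inward along the latter, and
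$\e_n$ increases strictly along each of its forward orbits. The other parameters are constant along orbits, and
$\mathbf e$ is proper.

Fix $0<\e<\e_0$. No orbit remains in $\{\e_n\le\e\}$ for infinite time in either direction, because $\e_n$ would then be
constant on the forward orbit of a limit point. Hence every orbit that starts on $\{\e_n=0\}$ reaches $\{\e_n=\e\}$ exactly
once, and every point of $\{\e_n=\e\}$ is reached in this way. We obtain a bijection
$$
\Phi_{n,\e}:\{\e_n=0\}\longrightarrow\{\e_n=\e\}.
$$
By strict monotonicity it is continuous jointly in the point and in $\e\ge0$, where $\Phi_{n,0}$ is the identity. By
properness it is a homeomorphism. It is a smooth embedding on each face of $\{\e_n=0\}$, because $V_n$ is transverse both
to that face and to $\{\e_n=\e\}$. It preserves the other parameters and the faces belonging to the other levels. By (V3)
it commutes with concatenation, if we let it be the identity when $n$ is outside $[i,j]$. Define
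$$
\Phi_\e=\Phi_{j,\e}\circ\dots\circ\Phi_{i,\e}:\mathbf e^{-1}(0,\dots,0)\longrightarrow\mathbf e^{-1}(\e,\dots,\e).
$$
Statements (1) and (3) follow at once, and (2) follows from \eqref{pieces}.

\smallskip
It remains to prove (4). Let $\X^\circ$ be the open set of points that are unbroken and not nodal at any level. On
$\X^\circ$ the map $\mathbf e$ is a submersion, and the forward flows of the $V_n$ preserve $\X^\circ$. So it suffices to
find a continuous orientation of the fibers of $\mathbf e$ on $\X^\circ$ that gives Definition \ref{orientation} at
$\mathbf e=0$ and \eqref{morseor} at $\mathbf e=(\e,\dots,\e)$. For $i=j$ this follows from (F1).

Let $i<j$. For $\e>0$, the unbroken arcs in $\Z(q,L_{j-1})$ form the oriented manifold $W^u(q_\e)\cap L_{j-1}$. Those in
$\Z(L_i,p)$ form a submanifold of $L_i$ with oriented normal bundle. Those in $\Z(L_n,L_{n-1})$ form an open subset of
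$L_n$, which identifies their local orientations with those of $L_n$. These data orient the fibered products, in
agreement with \eqref{morseor}. On the unbroken arcs that are not nodal they extend continuously to $\e=0$. By (F1) the
limits at the two ends are those of Definition \ref{orientation}, and the same is clear for $P^{\rm f}_n$.

We must check the limit on $P_n^+$. The rule in Definition \ref{orientation}(2) for a general $Q$ is the pullback of the
rule for $Q=L_n$ with a local orientation, so we only need to treat this case. Both the rule and the limit orientation are
continuous on $P^+_n$. Shrinking $t$ shows that every component of $P^+_n$ accumulates on $P^0_n$. So we may work near a
nodal arc.

Using holonomy, replace $L_n$ and $L_{n-1}$ by the hypersurfaces $|x|=\delta$ and $|y|=\delta$ in a box. For fixed $\e>0$,
the orbit segments between them have coordinates $(x_0,z_0,T,y_1)$, and their initial points are $(x_0,y(0),z_0)$. For
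fixed $(x_0,z_0)$ the map $(T,y_1)\mapsto y(0)$ is a local diffeomorphism, from $T=0$ up to the times under consideration.
At $T=0$ it is the inclusion of the sphere $S=\{|y|=\delta\}$, and it sends $-\partial/\partial T$ to the outward vector
$\dot y$. By continuity it takes the orientation of $\R(-\partial/\partial T)\oplus TS$ to that of $\nu^-$ for all these
$T$. The slow time is $t=\e T$, so this is the rule of Definition \ref{orientation}(2).
\proofend

\subsection{Correspondence of flow categories and chain complexes}

Suppose $\lambda_q-\lambda_p=1$. Then $\Mb^c(q,p)$ is finite. Its elements are unbroken and have no segment of length zero
at an intermediate level, since those strata would have negative dimension. Definition \ref{orientation} assigns a sign to
each of them. Let $n^c(q,p)$ be the sum of the signs, and define the \textbf{cascade chain complex} by
$$
\partial^cq=\sum_{\lambda_p=\lambda_q-1}n^c(q,p)\,p .
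$$

\noindent
\textbf{Proof of Corollary \ref{cor}:} By Theorem \ref{main}(1), the maps $\Phi_\e$ form an isomorphism of topological
categories. Calle and Liu \cite[Theorem 1.1]{CL} proved that the flow category of a Morse function on a closed Riemannian
manifold $M$ has classifying space homotopy equivalent to $M$ whenever its morphism spaces are locally contractible. Here
they are manifolds with corners. By Theorem \ref{main}(4), $n^c(q,p)$ is the signed number of flow lines from $q_\e$ to
$p_\e$, so the boundary operators are equal.
\proofend

\noindent
Note: Pulling back by $\Phi_\e$ makes the cascade spaces into a flow category of smooth manifolds with corners, in which
every piece is smoothly embedded. Any stable framing of the Morse flow category can be pulled back as well. We have given a
description in terms of cascades only for the orientations, not for the framings.

\subsection{Segments of length zero}

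The times $t_a$ range over $[0,\infty)$, so it is natural to ask whether Definition \ref{regular} can be weakened by
allowing $t_a$ to vary at $t_a=0$. The following example shows that it cannot, even for the count modulo $2$.

Let $F$ be a Morse function on $\R P^2$ with one maximum $a$, one saddle $s$ and one minimum $b$. Let $M=\R P^2\times S^1$
with a product metric, and let $f=F$. Let $h$ be a Morse function of the $S^1$ coordinate with one maximum $z_+$ and one
minimum $z_-$. Identify one nonconstant orbit of $Y$ in $S^1$ with $\R$, so that $Y=\partial/\partial z$ on it. The points
$q=(a,z_-)$ and $p=(b,z_+)$ have total indices $2$ and $1$.

Write $L_2=K_2\times S^1$ and $L_1=K_1\times S^1$, where $K_2$ and $K_1$ are circles. As in Lemma \ref{dense}, change the
metric in collars just above $L_2$ and just below $L_1$, so as to insert rotations of $S^1$ that depend on the point of
$K_n$. We can arrange that $U(q)$ is the graph of a function $k_2:K_2\to[0,\infty)$ and that $S(p)$ is the graph of a
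function $k_1:K_1\to(-\infty,0]$. Choose each $k_n$ to vanish at exactly one point, which lies on a separatrix of $s$.

There is then exactly one flow line with cascades from $q$ to $p$. It passes through $(s,0)$ with $t_1=0$, and its equations
are transverse if $t_1$ is allowed to vary. The flow lines with cascades between all other pairs satisfy Definition
\ref{regular}. This is because the two graphs avoid $z_\pm$ and are transverse to the circles $W^s(C_2)\cap L_2$ and
$W^u(C_2)\cap L_1$.

Now let $f_\e=f+\e\chi(f)h$, where $\chi\ge0$ equals $1$ near the critical values and vanishes on the collars. For small
$\e>0$ we still have $W^u(q_\e)\cap L_2=U(q)$ and $W^s(p_\e)\cap L_1=S(p)$. A flow line that goes from $U(q)$ to $L_1$ ends
with a strictly larger $z$ coordinate than it started with. It therefore arrives with $z>0\ge k_1$, and $\Mb_\e(q,p)$ has
no unbroken element. Thus there is one flow line with cascades from $q$ to $p$, and no gradient flow line from $q_\e$ to
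$p_\e$.

\end{document}
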